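\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.3cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\A}{\mathcal A}
\newcommand{\Om}{\Omega}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\arsinh}{arsinh}

\title[Finite variation along rays]{Finite variation along rays for $\A$-harmonic functions and for mappings that omit values}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We extend the radial variation theorems of Bourgain and of Jones and M\"uller to equations of $p$-Laplace type with measurable coefficients in NTA domains. It follows that an analytic function in the disc which omits two values maps some radius onto a rectifiable curve, and an analogue holds for quasiregular mappings in every dimension.
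\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the variation of a function along a ray. If $\nabla u\in L^p(\R^n)$ and $1\le p<n$, then $u$ has a limit at infinity along almost every ray from the origin and almost every vertical line, by results going back to Uspenski\u{\i} and Fefferman. Agarwal, Koskela and Mohanta \cite{AKM} review this theory and extend it to fractional Sobolev spaces by summing oscillations over chains of cubes. The same mechanism works at the boundary of a domain, which lies at infinity for the quasihyperbolic metric. For instance, a harmonic function in the unit disc with boundary values in $W^{s,p}$, $s>0$, $p\ge1$, satisfies
\begin{equation}\label{radial}
\int_0^1|\nabla u(r\zeta)|\,dr<\infty
\end{equation}
for almost every $\zeta$. In these results the sums converge because an energy is finite. We ask what remains at the endpoint $s=0$, where no energy is finite and only the range of the function is restricted.

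Rudin \cite{Ru} showed that \eqref{radial} can fail almost everywhere for a bounded analytic function, and asked whether it can fail everywhere. Bourgain \cite{B1,B2} proved that it holds on a set of dimension one, and treated positive harmonic functions as well. Points of finite variation were later found in half-spaces \cite{O2}, smooth domains \cite{HM} and Lipschitz domains \cite{FMR}. Jones and M\"uller \cite{JM1} proved that a harmonic Bloch function dominates a fixed fraction of its own variation along some radius. This settled Anderson's conjecture on the second derivative of a conformal map; see \cite{JM2} for covering maps and \cite{MR} for higher dimensions. All these results concern the Laplacian. Bounded $p$-harmonic functions have radial limits on a set of positive dimension \cite{MW,FGMS}, but to our knowledge no radius satisfying \eqref{radial} was known to exist for $p\ne2$.

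Throughout, $\Om\subset\R^n$, $n\ge2$, is a bounded NTA domain and $d(y)=\dist(y,\partial\Om)$. We consider $\A$-harmonic functions, that is, continuous weak solutions of $\operatorname{div}\A(y,\nabla u)=0$, where $\A(y,h)\cdot h\approx|h|^p$, $1<p<\infty$, and $\A$ is only measurable in $y$. Precise assumptions are in Section~\ref{prelim}. For $\zeta\in\partial\Om$, $\alpha>1$ and $t\ge0$, put
\[
\Gamma_\alpha(\zeta)=\{y\in\Om:|y-\zeta|<\alpha d(y)\},\qquad
\Var_\alpha(v,\zeta,t)=\int_{\Gamma_\alpha(\zeta)\cap\{d>t\}}|\nabla v|\,d^{1-n}\,dy.
\]
We say that $v$ has \emph{finite variation at $\zeta$} if $\Var_\alpha(v,\zeta,0)<\infty$ for every $\alpha$. For a $p$-harmonic function in the ball this implies \eqref{radial}. We call $\zeta$ a \emph{point of ascent} of $v$ if for every $\alpha$ there are $c>0$ and $C\in\R$ such that
\begin{equation}\label{ascent}
v(y)\ge c\,\Var_\alpha(v,\zeta,d(y))-C\qquad\text{for all }y\in\Gamma_\alpha(\zeta).
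\end{equation}
This is the conical form of the Jones--M\"uller inequality. At such a point, $v$ has finite variation or tends nontangentially to $+\infty$.

A continuous function $v$ is \emph{Bloch} if $\|v\|_{\mathcal B}:=\sup_y\osc_{B(y,d(y)/2)}v<\infty$. We call $u$ \emph{normal} if $\arsinh u$ is Bloch. Bloch functions and positive $\A$-harmonic functions are normal. A \emph{surface ball} is a set $\partial\Om\cap B(\zeta,r)$ with $\zeta\in\partial\Om$. Our main result is the following.

\begin{theorem}\label{main}
Let $u$ be $\A$-harmonic in $\Om$.
\begin{enumerate}
\item[(i)] If $u$ is normal, then the points of ascent of $\arsinh u$ are dense in $\partial\Om$.
\item[(ii)] Suppose that $u$ is Bloch and $v=u$, or that $u>0$ and $v=-\log u$. Then the points of ascent of $v$ have Hausdorff dimension at least $\delta$ in every surface ball. Here $\delta>0$ depends only on $n$, $p$ and the ellipticity and NTA constants.
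\item[(iii)] If, in {\rm(ii)}, $u$ is harmonic and $\Om$ is a Lipschitz domain, then this dimension is $n-1$.
\end{enumerate}
\end{theorem}

We record three consequences. The first is Bourgain's theorem for nonlinear equations.

\begin{corollary}\label{positive}
A positive $\A$-harmonic function $u$ in $\Om$ has finite variation on a set of dimension at least $\delta$ in every surface ball. The dimension is $n-1$ for harmonic functions in Lipschitz domains. Moreover, for $y_0\in\Om$ and $\alpha>1$,
\[
\inf_{\zeta\in\partial\Om}\Var_\alpha(u,\zeta,0)\le Cu(y_0),
\]
with $C$ independent of $u$. In particular, every positive $p$-harmonic function in the unit ball has a radius with $\int_0^1|\nabla u(r\zeta)|\,dr\le C(n,p)u(0)$.
\end{corollary}

The second answers Rudin's question with boundedness replaced by the hypothesis of Picard's theorem. Let $q(n,K)$ be Rickman's constant \cite{Ri}: a $K$-quasiregular map $\R^n\to\R^n$ omitting $q(n,K)$ points is constant. One has $q(2,K)=2$.

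\begin{corollary}\label{picard}
Let $f:\Om\to\R^n$ be $K$-quasiregular and omit $q(n,K)$ points. Then $f$ has finite variation at a dense set of boundary points. If $f$ omits a ball, this set has dimension at least $\delta(n,K,\Om)>0$ in every surface ball. In particular, an analytic function in the unit disc that omits two complex values maps a dense set of radii onto rectifiable curves.
\end{corollary}

The last statement appears to be new even in this classical setting. For $n\ge3$, radial limits of bounded quasiregular maps were obtained in \cite{KMV,Ra} under growth or local injectivity assumptions; see also the discussion in \cite{PW}.

The third consequence gives the size of the set in Anderson's conjecture. We know of it previously only for special classes of maps, see \cite{O1}.

\begin{corollary}\label{anderson}
If $F$ is univalent in the unit disc, then the set of $\zeta$ with $\int_0^1|F''(r\zeta)|\,dr<\infty$ has dimension one in every arc.
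\end{corollary}

Let us turn to sharpness. By Rudin's example, dimension cannot be replaced by measure. The number $\delta$ must depend on the ellipticity, since a bounded planar quasiregular map may have radial limits only on a set of arbitrarily small dimension; see \cite[Section~3]{AG}. Two classical constructions show the limits of Theorem~\ref{main}(i) and Corollary~\ref{picard}.

\begin{proposition}\label{ex1}
There is an analytic function $f$ in the disc, omitting $0$ and $1$, such that $f$ has finite variation at only countably many points and $\arsinh(-\log|f|)$ has only countably many points of ascent.
\end{proposition}

\begin{proposition}\label{ex2}
There is a zero-free analytic function $f$ in the disc such that $\log|f|$ is unbounded above and below on every radius.
\end{proposition}

The proof of Theorem~\ref{main} has two parts. First, Harnack's inequality produces a random walk on Whitney balls under which $u$ increases, on average, by a fixed fraction of its local oscillation. Second, Ancona's inequality \cite{An} transfers this gain from the trajectories of the walk to geodesic rays. Perturbing harmonic measure in the direction of the gradient is Bourgain's idea, as explained in \cite{HM}. Attaching a linear problem to one solution of a nonlinear equation is the method of \cite{MW,FGMS}. Our linearization is discrete and needs no regularity of the coefficients.

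Section~\ref{prelim} collects definitions and known results. The examples are in Section~\ref{examples} and Theorem~\ref{main} is proved in Section~\ref{proof}. The corollaries are derived in Sections~\ref{secpos} and~\ref{secmaps}.

\section{Preliminaries}\label{prelim}

A bounded domain $\Om$ is \emph{NTA} with constant $M$ if the following two conditions hold.
\begin{itemize}
\item Any $x,y\in\Om$ are joined by a curve in $\Om$ of length at most $M|x-y|$, each point $z$ of which cuts off a subcurve of length at most $Md(z)$. Such curves are called uniform.
\item For $\zeta\in\partial\Om$ and $0<r\le\diam\Om$, both $B(\zeta,r)\cap\Om$ and $B(\zeta,r)\setminus\overline\Om$ contain a ball of radius $r/M$, called a corkscrew ball.
\end{itemize}
Bounded Lipschitz domains are NTA.

As in \cite{HKM}, $\A:\R^n\times\R^n\to\R^n$ is measurable in $y$, continuous and strictly monotone in $h$, and satisfies
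\[
\A(y,h)\cdot h\ge\Lambda^{-1}|h|^p,\quad |\A(y,h)|\le\Lambda|h|^{p-1},\quad
\A(y,th)=t|t|^{p-2}\A(y,h)\quad(t\ne0).
\]
We call $n,p,\Lambda,M$ the \emph{data}. The next lemma lists standard estimates. Part (ii) combines the Caccioppoli inequality, the local supremum estimate and the Poincar\'e inequality.

\begin{lemma}[{\cite[Chapters 3, 6 and 7]{HKM}}]\label{facts}
Let $B$ be a ball of radius $r$. The constants below depend on $n,p,\Lambda$.
\begin{enumerate}
\item[(i)] If $u\ge0$ is $\A$-harmonic in $2B$, then $\sup_Bu\le C_H\inf_Bu$.
\item[(ii)] If $u$ is $\A$-harmonic in $2B$, then
\[
r^{1-n}\int_B|\nabla u|\le C\osc_{2B}u,\qquad \osc_Bu\le Cr^{1-n}\int_{2B}|\nabla u|.
\]
\item[(iii)] If $w\ge0$ is continuous and $\A$-superharmonic in $2B$, and $w\ge a$ on a subset of $B$ of measure $\sigma|B|>0$, then $\inf_Bw\ge c(\sigma)a$, where $c(\sigma)>0$.
\end{enumerate}
\end{lemma}

If $u$ is $p$-harmonic, the interior gradient estimate \cite{Le} and (ii) bound $|\nabla u(y)|$ by a constant times the mean of $|\nabla u|$ over $B(y,d(y)/2)$. In the unit ball, Fubini's theorem then gives
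\begin{equation}\label{conetoradius}
\int_0^1|\nabla u(r\zeta)|\,dr\le C(n,p)\Var_3(u,\zeta,0).
\end{equation}

For $z\in\Om$ and $0<\tau<1$, let
\[
D(z,\tau)=\{y\in\Om:|y-z|<4d(z),\ d(y)>\tau d(z)\}.
\]

\begin{lemma}\label{boundary}
There is $c_0\in(0,1)$, depending only on the data, such that every $u$ that is $\A$-harmonic in $D=D(z,\tau)$ and continuous on $\overline D$ satisfies
\[
u(z)\le c_0\max_{\overline D\cap\{d=\tau d(z)\}}u+(1-c_0)\max_{\overline D}u.
\]
\end{lemma}

\begin{proof}
Call the two maxima $a\le a'$. Let $w=\min\{a'-u,a'-a\}$ in $D$, and $w=a'-a$ in the rest of $B(z,4d(z))$. Then $w$ is continuous, and it is $\A$-superharmonic by the pasting lemma \cite[Chapter~7]{HKM}. The ball $B(z,2d(z))$ contains an exterior corkscrew ball of radius $d(z)/M$. Hence Lemma~\ref{facts}(iii) gives $a'-u(z)\ge w(z)\ge c_0(a'-a)$.
\end{proof}

\subsection*{The Whitney graph}
Fix $0<\eta\le1/100$ and write $B_x=B(x,\eta d(x))$. Let $X\subset\Om$ be a maximal set for which the balls $\frac13B_x$ are disjoint. The balls $B_x$, $x\in X$, cover $\Om$. Choose a Borel map $\pi:\Om\to X$ with $y\in B_{\pi(y)}$; then $|y-\pi(y)|\le2\eta d(y)$. Join distinct $x,y\in X$ by an edge, written $x\sim y$, if $B_x\cap B_y\ne\emptyset$. In that case $\overline{B_y}\subset4B_x$. The graph is connected, and its degrees are at most $N_0=N_0(n)$. We denote the graph distance by $\rho$.

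\begin{lemma}\label{graph}
The following hold with constants depending on $n,M,\eta$.
\begin{enumerate}
\item[(i)] The graph $X$ is Gromov hyperbolic.
\item[(ii)] $\rho(x,y)\le C\log\bigl(2+|x-y|/\min\{d(x),d(y)\}\bigr)$.
\item[(iii)] Every geodesic ray $\xi=(\xi_0,\xi_1,\dots)$ converges to a point $\zeta\in\partial\Om$, its end, and
\[
\min\{|\xi_k-\xi_0|,|\xi_k-\zeta|\}\le Cd(\xi_k),\qquad
|\xi_k-\zeta|\le C\frac{\diam\Om}{d(\xi_0)}\,d(\xi_k).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
The inclusion of $X$ in $\Om$ with the quasihyperbolic metric is a quasi-isometry. That metric satisfies (ii), its geodesics are uniform curves \cite{GO}, and it is Gromov hyperbolic \cite[Theorem~3.6]{BHK}. This gives (i) and (ii). By the stability of quasigeodesics \cite[III.H.1.7]{BH},
\[
\min\{|\xi_k-\xi_i|,|\xi_k-\xi_j|\}\le Cd(\xi_k)\qquad(i\le k\le j).
\]
Since $d(\xi_k)\to0$ and $|\xi_{k+1}-\xi_k|\to0$, this excludes two distinct cluster points. Taking $i=0$ and $j\to\infty$ gives the first inequality in (iii). The second follows, because $|\xi_k-\xi_0|+d(\xi_k)\ge d(\xi_0)$.
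\end{proof}

\subsection*{Random walks}
A stochastic matrix $P$ on $X$ is \emph{admissible}, with parameters $\kappa,\theta\in(0,1)$ and $R\ge1$, if
\[
P(x,y)\ge\kappa\ \text{ for }x\sim y,\qquad P(x,y)=0\ \text{ for }\rho(x,y)>R,
\]
and $Pg\le\theta g$ for some function $g>0$. Its Green function is $G_P=\sum_{m\ge0}P^m$. Thus $G_P(x,y)$ is the total weight of all finite trajectories from $x$ to $y$. Directly from the definition,
\begin{equation}\label{basic}
P^m(x,y)\le\theta^m\frac{g(x)}{g(y)}\le\theta^m\kappa^{-\rho(x,y)},\qquad
G_P(x',y')\ge\kappa^{\rho(x,x')+\rho(y,y')}G_P(x,y).
\end{equation}

The next lemma is due to Ancona \cite{An}. Since we need a uniform constant, we include a proof, which follows the scheme of Gou\"ezel and Lalley \cite{GL}.

\begin{lemma}\label{ancona}
If $P$ is admissible and $y$ lies on a geodesic from $x$ to $z$, then
\[
G_P(x,z)\le A\,G_P(x,y)G_P(y,z),
\]
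where $A$ depends only on $\kappa,\theta,R$ and the hyperbolicity constant.
\end{lemma}

\begin{proof}
Write $G=G_P$, and parametrize the geodesic by integers as $\sigma$, with $\sigma(0)=y$. Let $\mathcal L$ be the union over $t\le0$ of the closed graph balls with centre $\sigma(t)$ and radius $|t|/100$. Define $\mathcal R$ likewise with $t\ge0$. For $(x',z')\in\mathcal L\times\mathcal R$ put
\[
H(x',z')=\frac{G(x',z')}{G(x',y)G(y,z')},\qquad \ell=\rho(x',y)+\rho(y,z').
\]
By \eqref{basic}, $H\le\kappa^{-2\ell}/(1-\theta)$. Trajectories with more than $\ell^2$ steps contribute at most $e(\ell)=\theta^{\ell^2}\kappa^{-2\ell}/(1-\theta)$ to $H$.

Suppose that $\ell\ge\ell_0$, a large constant, and that $\rho(x',y)\ge\ell/2$. Choose $t,t'\ge0$ with $\rho(x',\sigma(-t))\le t/100$ and $\rho(z',\sigma(t'))\le t'/100$. Let $s=\lfloor t/2\rfloor$, and let $S\subset\mathcal L$ be the ball of radius $s/100$ about $\sigma(-s)$.

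Take a trajectory from $x'$ to $z'$ with at most $\ell^2$ steps. Fill it in by geodesics, and join its endpoints to $\sigma(-t)$ and $\sigma(t')$ by geodesics. The resulting path passes within $C\log\ell$ of $\sigma(-s)$, by \cite[III.H.1.6]{BH}. The two end pieces stay at distance at least $t/4$ from $\sigma(-s)$, and $t\approx\ell$. So the trajectory visits $S$ if $\ell_0$ is large.

Let $F(w)$ be the probability that the walk from $x'$ first visits $S$ at $w$. The trajectories visiting $S$ have total weight $\sum_wF(w)G(w,z')$, while $\sum_wF(w)G(w,y)\le G(x',y)$. Therefore
\[
H(x',z')\le\max_{w\in S}H(w,z')+e(\ell),
\]
and each pair $(w,z')$ has a smaller value of $\ell$. If instead $\rho(y,z')>\ell/2$, argue in the same way with the last visit to a ball in $\mathcal R$. Induction gives $H\le\kappa^{-2\ell_0}/(1-\theta)+\sum_\ell e(\ell)$.
\end{proof}

\section{Counterexamples}\label{examples}

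\begin{proof}[\textbf{Proof of Proposition~\ref{ex1}}]
Let $f$ be the universal covering map of $\mathbb C\setminus\{0,1\}$, and let $v=\arsinh(-\log|f|)$. Apart from countably many parabolic fixed points, every $\zeta$ is a conical limit point of the covering group \cite{BM}. The radius to such a $\zeta$ contains points $y_i\to\zeta$ whose images lie in a compact subset of $\mathbb C\setminus\{0,1\}$. After passing to a subsequence, the hyperbolic unit discs about the $y_i$ are disjoint, and they lie in one cone. The measure $|\nabla v|(1-|y|^2)^{-1}dy$ is invariant under the covering group. By compactness, each disc contributes at least a fixed positive amount to the variation of $v$, and likewise to that of $f$. Both variations are thus infinite, while $v(y_i)$ stays bounded.
\end{proof}

\begin{proof}[\textbf{Proof of Proposition~\ref{ex2}}]
Let $L_j$ be the closed upper half of the circle $|z|=1-2^{-j}$ for even $j$, and its closed lower half for odd $j$. Put $a_j=(-1)^{\lfloor j/2\rfloor}j$ and $g_0=0$. Runge's theorem gives polynomials $g_j$ with $|g_j-g_{j-1}|<2^{-j}$ for $|z|\le1-2^{1-j}$ and $|g_j-a_j|<1$ on $L_j$. Their limit $g$ satisfies $|g-a_j|\le2$ on $L_j$. Every radius meets all the even or all the odd $L_j$, so $f=e^g$ is as required.
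\end{proof}

\section{Proof of Theorem~\ref{main}}\label{proof}

We begin with two statements about the graph. The first replaces the walk by a random geodesic ray.

\begin{lemma}\label{ray}
Let $Q$ be admissible and $o\in X$. There is a probability measure $\nu$ on the geodesic rays $\xi$ from $o$ such that $\nu(y\in\xi)\le A\,G_Q(o,y)$ for all $y\in X$.
\end{lemma}

\begin{proof}
Let $S$ be the graph ball of radius $N$ about $o$. For $z\in S$, let $e(z)$ be the probability that the walk from $z$ avoids $S$ at all positive times. Then $e(z)=0$ unless $\rho(o,z)>N-R$. The walk is transient, so decomposition at the last visit to $S$ gives
\[
\sum_{z\in S}G_Q(y,z)e(z)=1\qquad(y\in S).
\]
Choose $z$ with probability $G_Q(o,z)e(z)$, and take a geodesic from $o$ to $z$. It lies in $S$. By Lemma~\ref{ancona}, it contains a given $y\in S$ with probability at most
\[
A\,G_Q(o,y)\sum_zG_Q(y,z)e(z)=A\,G_Q(o,y).
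\]
This event depends only on the first $\rho(o,y)$ steps. Let $N\to\infty$ along a subsequence for which the laws of all initial segments converge.
\end{proof}

\begin{proposition}\label{discrete}
Let $P$ be admissible, let $V:X\to(0,\infty)$, and put $b=\log(PV/V)$. Assume that, for some $L>0$,
\begin{equation}\label{gain}
|\log V(y)-\log V(x)|\le L\min\{1,b(x)\}\qquad(x\sim y).
\end{equation}
Then for every $o\in X$ there is a probability measure $\nu$ on the geodesic rays from $o$ with
\begin{gather}
\nu(y\in\xi)\le C\,\frac{V(y)}{V(o)}\,G_P(o,y)\qquad(y\in X),\label{hit}\\
\int\sup_{k\ge0}\frac{V(o)}{V(\xi_k)}\,e^{cS_k(\xi)}\,d\nu(\xi)\le C,\qquad
S_k(\xi):=\sum_{x\in X}\varepsilon^{\rho(x,\{\xi_0,\dots,\xi_k\})}b(x).\label{expo}
\end{gather}
The positive constants $\varepsilon,c,C$ depend only on $L,\kappa,\theta,R,N_0$ and the hyperbolicity constant.
\end{proposition}

\begin{proof}
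Normalize $V(o)=1$. By \eqref{gain}, $0\le b\le RL$. Define the stochastic matrix
\[
Q(x,y)=\frac{P(x,y)V(y)}{PV(x)}=e^{-b(x)}P(x,y)\frac{V(y)}{V(x)}.
\]
It is admissible, with the function $g/V$ and the parameters $\kappa_1=\kappa e^{-(R+1)L}$, $\theta$, $R$. Let $A$ and $\nu$ be given by Lemmas~\ref{ancona} and~\ref{ray} for $Q$. Since $G_Q(o,y)\le V(y)G_P(o,y)$, we have \eqref{hit}.

\smallskip\noindent\textbf{Step 1:} An estimate along the walk.
Let $(Z_m)$ be the $Q$-walk from $o$, and put
\[
W_m=\frac1{V(Z_m)}\exp\Bigl(\frac12\sum_{j<m}b(Z_j)\Bigr),\qquad
H(y)=\sum_{m\ge0}\E[W_m;Z_m=y].
\]
Since $Q(1/V)=e^{-b}/V$, we have
\[
\E W_m-\E W_{m+1}=\E\bigl[(1-e^{-b(Z_m)/2})W_m\bigr].
\]
Summing over $m$ gives $\sum_yb(y)H(y)\le C$. Appending one step to a trajectory shows that $H(y')\ge\kappa_1e^{-L}H(y)$ for $y'\sim y$. Set
\[
\varepsilon=\frac{\kappa_1^2e^{-L}}{2N_0},\qquad \beta(y)=\sum_x\varepsilon^{\rho(x,y)}b(x).
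\]
A graph sphere of radius $j$ has at most $N_0^j$ vertices. Hence $b\le\beta\le2RL$, and
\begin{equation}\label{betaH}
\sum_y\beta(y)H(y)\le2\sum_xb(x)H(x)\le C.
\end{equation}

\smallskip\noindent\textbf{Step 2:} From trajectories to geodesics.
Let $\xi$ be any geodesic ray from $o$, and let $y=\xi_k$. Dividing the weights of the finite trajectories from $o$ to $y$ by $G_Q(o,y)$ gives a probability measure. Under it, the mean number of visits to a vertex $x$ is
\[
\frac{G_Q(o,x)G_Q(x,y)}{G_Q(o,y)}.
\]
For each $i\le k$, this is at least $A^{-1}\kappa_1^{2\rho(x,\xi_i)}$, by \eqref{basic} and Lemma~\ref{ancona}. So the mean of $\sum_{j<m}b(Z_j)$, where $m$ is the number of steps, is at least $S_k(\xi)/A-RL$. Jensen's inequality yields
\[
H(y)\ge e^{-RL/2}G_Q(o,y)\,T_k(\xi),\qquad T_k(\xi):=\frac{e^{S_k(\xi)/(2A)}}{V(\xi_k)}.
\]
Combining this with Lemma~\ref{ray} and \eqref{betaH}, we get
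\begin{equation}\label{sumT}
\int\sum_k\beta(\xi_k)T_k(\xi)\,d\nu\le C\sum_y\nu(y\in\xi)\frac{\beta(y)H(y)}{G_Q(o,y)}\le C.
\end{equation}

\smallskip\noindent\textbf{Step 3:} The supremum.
We have $S_{k+1}-S_k\le\beta(\xi_{k+1})\le\beta(\xi_k)/\varepsilon$. Together with \eqref{gain}, this gives $\log(T_{k+1}/T_k)\le C\beta(\xi_k)$. As $\beta$ is bounded, it follows that $T_{k+1}-T_k\le C\beta(\xi_k)T_k$. Also $T_0\le C$. Now \eqref{sumT} gives \eqref{expo}, with $c=1/(2A)$.
\end{proof}

Next we construct a walk adapted to a given solution. For $x\in X$, write $u^*(x)=\max_{\overline{B_x}}u$.

\begin{lemma}\label{kernel}
There are $\gamma,\theta,\eta_0,c\in(0,1)$, depending only on the data, with the following property. If $\eta\le\eta_0$ and $u$ is $\A$-harmonic in $\Om$, there is an admissible matrix $P$, with parameters depending only on the data and $\eta$, such that
\begin{enumerate}
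\item[(a)] $P(d^\gamma)\le\theta d^\gamma$;
\item[(b)] $|x-y|\le5d(x)$ and $d(y)\ge c\,d(x)$ whenever $P(x,y)>0$;
\item[(c)] $Pu^*(x)\ge u^*(x)+c\osc_{4B_x}u$.
\end{enumerate}
For the Laplace equation, $P$ can be chosen so that also
\begin{enumerate}
\item[(d)] $Ph\le(1+C(n)\eta)h$ for every positive harmonic function $h$ in $\Om$.
\end{enumerate}
\end{lemma}

\begin{proof}
We take $P=\frac12(P_0+P_1)$, where $P_0$ provides the gain in (c) and $P_1$ the drift in (a).

\smallskip\noindent\textbf{Step 1:} Short steps.
Let $u$ attain its maximum over $\overline{8B_x}$ at $w$, and put $a=u(w)-u^*(x)$. By Harnack's inequality, $0\le u(w)-u\le C_Ha$ in $4B_x$. Hence $\osc_{4B_x}u\le C_Ha$, and $u^*(y)\ge u(w)-C_Ha$ for $y\sim x$. Let $P_0$ move from $x$ to a uniformly chosen neighbour with probability $1/(2C_H)$, and to $\pi(w)$ otherwise. Then
\[
P_0u^*(x)\ge u(w)-\frac a2=u^*(x)+\frac a2\ge u^*(x)+\frac{\osc_{4B_x}u}{2C_H}.
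\]
These steps have Euclidean length at most $11\eta d(x)$.

\smallskip\noindent\textbf{Step 2:} Long steps.
Let $c_0$ be as in Lemma~\ref{boundary}. Choose $\gamma\in(0,1)$ with $(1-c_0)5^\gamma\le1-c_0/2$, and then $\tau$ with $\tau^\gamma=1/4$. Put $\theta_0=1-c_0/4$. Take $z\in\overline{B_x}$ with $u(z)=u^*(x)$, and let $D=D(z,\tau)$. Let $\mu$ put the masses $c_0$ and $1-c_0$ at points where the two maxima in Lemma~\ref{boundary} are attained. Since $d\le5d(z)$ on $\overline D$,
\begin{equation}\label{mu}
\int u\,d\mu\ge u(z),\qquad \int d^\gamma\,d\mu\le\theta_0\,d(z)^\gamma.
\end{equation}

For the Laplace equation, let $\mu$ instead be the harmonic measure of $D$ at $z$. The set $D$ has an exterior ball at every boundary point, so it is regular. Then \eqref{mu} still holds: for its second part, apply Lemma~\ref{boundary} to the harmonic function in $D$ with boundary values $d^\gamma$.

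In both cases let $P_1(x,\cdot)$ be the image of $\mu$ under $\pi$. Since $u^*\circ\pi\ge u$, we obtain $P_1u^*\ge u^*$ and $P_1(d^\gamma)\le(1+4\eta)\theta_0d^\gamma$.

\smallskip\noindent\textbf{Step 3:} Conclusion.
Properties (b) and (c) follow from the construction. Moreover,
\[
P(d^\gamma)\le\tfrac12(1+11\eta)(1+\theta_0)\,d^\gamma,
\]
which gives (a) with $\theta=(3+\theta_0)/4$ for small $\eta_0$. Each neighbour has probability at least $1/(4C_HN_0)$, and the range is bounded by (b) and Lemma~\ref{graph}(ii). So $P$ is admissible. Finally, (d) follows from $\int h\,d\mu=h(z)$ and $|\nabla\log h|\le n/d$.
\end{proof}

\begin{lemma}\label{decay}
Let $\eta=\eta_0$ and let $P$ be as in Lemma~\ref{kernel}. There are $\delta,C>0$, depending only on the data, such that $G_P(o,y)\le C(d(y)/d(o))^\delta$ for all $o,y\in X$.
\end{lemma}

\begin{proof}
Let $(Z_m)$ be the $P$-walk from $x$. By (a), (b) and $\gamma<1$,
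\[
\E\sup_m|Z_m-x|^\gamma\le5\sum_m\E\,d(Z_m)^\gamma\le\frac{5\,d(x)^\gamma}{1-\theta}.
\]
So there is $C_1\ge1$ such that the walk stays in $B(x,C_1d(x))$ with probability at least $1/2$.

Fix $\zeta\in\partial\Om$. Call a vertex $x$ \emph{safe} if $2C_1d(x)\le|x-\zeta|$. Every vertex is within bounded graph distance of a safe one. Indeed, if $x$ is not safe, then $d(x)\approx r:=|x-\zeta|$. The annulus $\{r/M\le|w-\zeta|\le r\}$ is connected and contains the centres of an interior and an exterior corkscrew ball. It therefore contains a point $\zeta'\in\partial\Om$. If $w$ is the centre of an interior corkscrew ball of $B(\zeta',r/(10MC_1))$, then $\pi(w)$ is safe, and $\rho(x,\pi(w))\le C$ by Lemma~\ref{graph}(ii).

By (b), a step from $x$ to $x'$ satisfies $|x-x'|\le Cd(x')\le C|x'-\zeta|$. So each step decreases the distance to $\zeta$ by at most a bounded factor. With probability bounded below, the walk goes straight to a nearest safe vertex $x'$ and then remains in $B(x',C_1d(x'))$. Hence there are $c_1,\sigma\in(0,1)$ such that, from any $x$, the walk never enters $B(\zeta,\sigma|x-\zeta|)$ with probability at least $c_1$. If it does enter, it first does so at distance at least $\sigma'|x-\zeta|$ from $\zeta$, for a constant $\sigma'\in(0,\sigma)$.

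By the strong Markov property, the walk from $o$ enters $B(\zeta,(\sigma')^j|o-\zeta|)$ with probability at most $(1-c_1)^j$. Take for $\zeta$ a boundary point nearest to $y$. Since $|o-\zeta|\ge d(o)$ and $G_P(y,y)\le1/(1-\theta)$, the claim follows.
\end{proof}

We now combine these results. Let $u$ be $\A$-harmonic and let $v=\varphi(u)$, in one of the three cases
\begin{enumerate}
\item[(I)] $\varphi(t)=\arsinh t$ and $\lambda=1$;
\item[(II)] $\varphi(t)=t$ and $0<\lambda\le1$;
\item[(III)] $u<0$, $\varphi(t)=-\log(-t)$ and $0<\lambda\le1$.
\end{enumerate}
In each case $e^{\lambda\varphi}$ is increasing and convex, and $|(\log\varphi')'|\le\varphi'$.

\begin{proposition}\label{rays}
Assume that $v$ is Bloch, and let $P$ be given by Lemma~\ref{kernel}. There are probability measures $\nu_o$, $o\in X$, on the geodesic rays from $o$ with the following properties.
\begin{enumerate}
\item[(a)] $\nu_o(y\in\xi)\le Ce^{\lambda(v(y)-v(o))}G_P(o,y)$ for $y\in X$.
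\item[(b)] There is a function $T\ge1$ with $\int T\,d\nu_o\le C$ such that, if $\zeta$ is the end of $\xi$, then
\[
v(y)\ge v(o)+c'\Var_\alpha(v,\zeta,d(y))-C'-\lambda^{-1}\log T(\xi)\qquad(y\in\Gamma_\alpha(\zeta)).
\]
In particular, $\nu_o$-almost every ray ends at a point of ascent of $v$.
\item[(c)] For each surface ball $\Delta$ there is $o$ with $\nu_o(\xi\text{ ends in }\Delta)\ge1/2$.
\end{enumerate}
Here $C$ depends only on the data, $\eta$, $\lambda$ and an upper bound for $\|v\|_{\mathcal B}$. The positive constants $c',C'$ depend also on $\alpha$ and $\diam\Om/d(o)$.
\end{proposition}

\begin{proof}
Put $V=e^{\lambda\varphi(u^*)}$ and $a(x)=\osc_{4B_x}v\le\|v\|_{\mathcal B}$. Then $\log V-\lambda v$ is bounded on $X$. Since $|(\log\varphi')'|\le\varphi'$, the function $\varphi'$ varies by at most the factor $e^{\|v\|_{\mathcal B}}$ on the interval $u(4B_x)$. Thus $a(x)\approx\varphi'(u^*(x))\osc_{4B_x}u$. By convexity and Lemma~\ref{kernel}(c),
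\[
PV\ge V\bigl(1+\lambda\varphi'(u^*)(Pu^*-u^*)\bigr)\ge V(1+ca).
\]
Hence $b=\log(PV/V)\ge ca$. For $y\sim x$ we have $|\log V(y)-\log V(x)|\le a(x)$, so \eqref{gain} holds. Let $\nu_o$ be given by Proposition~\ref{discrete}. Then (a) follows from \eqref{hit}.

To prove (b), let $T$ be the supremum in \eqref{expo}, so that
\begin{equation}\label{Sk}
cS_k(\xi)\le\log V(\xi_k)-\log V(o)+\log T(\xi)\qquad(k\ge0).
\end{equation}
By Lemma~\ref{facts}(ii),
\begin{equation}\label{localvar}
\int_{B_x}|\nabla v|\,d^{1-n}\le Ca(x)\le Cb(x).
\end{equation}
For $y\in\Gamma_\alpha(\zeta)$, let $k(y)$ be the first index with $d(\xi_k)\le d(y)$. Then $d(\xi_{k(y)})\approx d(y)$, and Lemma~\ref{graph}(ii),(iii) give $\rho(\pi(y),\xi_{k(y)})\le C'$. In particular, $|\log V(\xi_{k(y)})-\lambda v(y)|\le C'$. If $y'\in\Gamma_\alpha(\zeta)$ and $d(y')>d(y)$, then $k(y')\le k(y)$. So \eqref{localvar} gives
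\[
\Var_\alpha(v,\zeta,d(y))\le C'S_{k(y)}(\xi),
\]
and (b) follows from \eqref{Sk}.

For (c), let $\Delta=\partial\Om\cap B(\zeta_0,r)$ and $U=\Om\cap B(\zeta_0,r/4)$. There are points $y_i\in U$ with $d(y_i)\to0$ and $\inf_iu(y_i)>-\infty$. Otherwise $u(y)\to-\infty$ as $d(y)\to0$ in $U$, and $u$ is bounded above in $U$. Lemma~\ref{boundary} at a point $z\in\Om\cap B(\zeta_0,r/24)$, with $\tau\to0$, would then give $u(z)=-\infty$.

Put $o_i=\pi(y_i)\in B(\zeta_0,r/3)$; then $\inf_iV(o_i)>0$. A ray from $o_i$ that ends outside $\Delta$ has a vertex $y$ with $r/2\le|y-\zeta_0|\le3r/4$. By Lemma~\ref{graph}(iii), $y$ belongs to a fixed finite set $\{y\in X:d(y)\ge cr\}$. For each such $y$, \eqref{hit} and \eqref{basic} give
\[
\nu_{o_i}(y\in\xi)\le C\,\frac{V(y)}{V(o_i)}\Bigl(\frac{d(o_i)}{d(y)}\Bigr)^\gamma\longrightarrow0.
\]
So $o=o_i$ works for large $i$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{main}}]
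Part (i) follows from Proposition~\ref{rays}(b),(c) in case (I).

For (ii) and (iii) we use case (II) if $u$ is Bloch and $v=u$. If $u>0$ and $v=-\log u$, we use case (III) for $-u$; here $v$ is Bloch by Harnack's inequality. Let $E$ be the set of points of ascent of $v$ in a surface ball $\Delta$. Suppose that $\mathcal H^s(E)=0$, where $0<s<\delta$ in (ii), with $\delta$ from Lemma~\ref{decay}, and $0<s<n-1$ in (iii). It suffices to reach a contradiction.

\smallskip\noindent\textbf{Step 1:} Covering $E$.
For each $i\ge1$, cover $E$ by surface balls of dyadic radii $r_l$ with $\sum_lr_l^s\le2^{-i}$. Let $E_j$ be the union of all the chosen balls of radius $2^{-j}$. There are at most $2^{js}$ of them, and each point of $E$ lies in infinitely many $E_j$. Given $o\in X$, let
\[
Y_j=\{y\in X:2^{-j-1}\le d(y)\le2^{-j},\ \dist(y,E_j)\le C_o2^{-j}\}.
\]
Here and below, $C_o$ denotes constants that are independent of $j$ but may depend on everything else. If $C_o$ is large, Lemma~\ref{graph}(iii) shows that every ray from $o$ ending in $E$ meets infinitely many $Y_j$.

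\smallskip\noindent\textbf{Step 2:} The Green function estimate.
We claim that $\eta$ can be chosen so that
\begin{equation}\label{green}
\sum_{y\in Y_j}G_P(o,y)\le C_o2^{-\sigma j},
\end{equation}
with $\sigma>0$ independent of $o$. In (ii), take $\eta=\eta_0$. Since $\#Y_j\le C_o2^{js}$, Lemma~\ref{decay} gives \eqref{green} with $\sigma=\delta-s$.

In (iii), put $t=(n-1-s)/2$, and let $h_j(y)$ be the harmonic measure of $E_j$ at $y$. By Dahlberg's theorem \cite{Da}, harmonic measure in a Lipschitz domain has an $L^2$ density with respect to surface measure. Hence $h_j(o)\le C_o2^{-tj}$. The harmonic measure of a surface ball is bounded below at its corkscrew point, so Harnack's inequality gives $h_j\ge1/C_o$ on $Y_j$. Lemma~\ref{kernel}(a),(d) now yield
\[
\sum_{y\in Y_j}P^m(o,y)\le C_o\min\bigl\{(1+C(n)\eta)^m2^{-tj},\ \theta^m2^{j}\bigr\}.
\]
Choose an integer $N$ with $\theta^N\le1/4$, recalling that $\theta$ does not depend on $\eta$. Then choose $\eta\le\eta_0$ with $(1+C(n)\eta)^N\le2^{t/2}$. Use the first bound for $m<Nj$ and the second for $m\ge Nj$. The sum over $m$ is at most $C_o(j2^{-tj/2}+2^{-j})$, which proves \eqref{green}.

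\smallskip\noindent\textbf{Step 3:} Choice of $\lambda$ and $o$.
Since $v$ is Bloch, Lemma~\ref{graph}(ii) gives $v(y)-v(o)\le C_2j+C_o$ on $Y_j$, with $C_2$ independent of $o$ and $\lambda$. Fix $\lambda$ so small that $e^{\lambda C_2}\le2^{\sigma/2}$. Then take $o$ from Proposition~\ref{rays}(c). By Proposition~\ref{rays}(a) and \eqref{green},
\[
\nu_o(\xi\text{ meets }Y_j)\le C_o2^{-\sigma j/2}.
\]
By the Borel--Cantelli lemma, $\nu_o$-almost no ray ends in $E$. But Proposition~\ref{rays}(b),(c) show that the ray ends in $E$ with probability at least $1/2$.
\end{proof}

\section{The case of positive solutions}\label{secpos}

\begin{lemma}\label{integrable}
If \eqref{ascent} holds, then $v\ge-C$ in $\Gamma_\alpha(\zeta)$ and
\[
\int_{\Gamma_\alpha(\zeta)}e^{-v}|\nabla v|\,d^{1-n}\,dy\le\frac{e^C}{c}.
\]
\end{lemma}

\begin{proof}
Let $\mu$ be the measure $|\nabla v|d^{1-n}dy$ on $\Gamma_\alpha(\zeta)$, and let $\psi(y)=\mu(\{d>d(y)\})$. Then \eqref{ascent} says that $v\ge c\psi-C$. The level sets of $d$ have Lebesgue measure zero, so $\mu(\{\psi\le a\})\le a$ for all $a\ge0$. Hence $\int e^{-c\psi}\,d\mu\le1/c$.
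\end{proof}

\begin{proof}[\textbf{Proof of Corollary~\ref{positive}}]
Let $v=-\log u$, so that $|\nabla u|=e^{-v}|\nabla v|$. By Lemma~\ref{integrable}, $u$ has finite variation at each point of ascent of $v$. The dimension bounds thus follow from Theorem~\ref{main}.

By Harnack's inequality, $\|v\|_{\mathcal B}\le\log C_H$. Apply Proposition~\ref{rays}(b) to $-u$ with $\eta=\eta_0$, $\lambda=1$ and $o=\pi(y_0)$, and choose a ray with $T\le C$. At its end $\zeta$, Lemma~\ref{integrable} gives $\Var_\alpha(u,\zeta,0)\le Cu(o)\le Cu(y_0)$, with constants independent of $u$. The statement about radii follows from \eqref{conetoradius}.
\end{proof}

\section{The case of mappings}\label{secmaps}

A continuous map $f\in W^{1,n}_{\rm loc}(\Om,\R^n)$ is \emph{$K$-quasiregular} if $|Df|^n\le KJ_f$ almost everywhere. Its variation is defined with $|Df|$ in place of $|\nabla v|$. If $f$ is nonconstant and omits $0$, then $\log|f|$ is $\A$-harmonic for an operator with $p=n$ and $\Lambda=\Lambda(n,K)$; see \cite[Chapter~14]{HKM}. The least singular value of $Df$ is at least $|Df|/K$, so
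\begin{equation}\label{distortion}
|Df|\le K|f|\,\bigl|\nabla\log|f|\bigr|\qquad\text{a.e.}
\end{equation}
We also use the Rickman--Miniowitz form of Montel's theorem \cite{Mi,Ri}. It says that the $K$-quasiregular maps from the unit ball to $\R^n$ that omit $q(n,K)$ fixed points are equicontinuous in the spherical metric.

\begin{proof}[\textbf{Proof of Corollary~\ref{picard}}]
We may assume that $f$ is nonconstant and that $0$ is one of the omitted points. Put $u=-\log|f|$ and $v=\arsinh u$.

\smallskip\noindent\textbf{Step 1:} The function $u$ is normal.
Apply Montel's theorem to the maps $z\mapsto f(y+d(y)z)$. It gives $r\in(0,1)$ such that $|u|\le2$ on $B(y,rd(y))$ whenever $|u(y)|\le1$. Now let $y\in\Om$ be arbitrary and $B=B(y,rd(y)/8)$. If $|u|\le1$ somewhere in $2B$, then $|u|\le2$ in $2B$. Otherwise $u$ has constant sign in $2B$, and Harnack's inequality gives $\osc_Bv\le\osc_B\log|u|\le\log C_H$. Chaining such balls shows that $v$ is Bloch.

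\smallskip\noindent\textbf{Step 2:} Finite variation.
By Theorem~\ref{main}(i), the points of ascent of $v$ are dense. In any cone at such a point, $v$ is bounded below. There \eqref{distortion} gives
\[
|Df|\le Ke^{-\sinh v}\cosh v\,|\nabla v|\le Ce^{-v}|\nabla v|.
\]
So $f$ has finite variation at this point, by Lemma~\ref{integrable}. For an analytic function in the disc, \eqref{conetoradius} applied to $\operatorname{Re}f$ gives $\int_0^1|f'(r\zeta)|\,dr<\infty$.

\smallskip\noindent\textbf{Step 3:} An omitted ball.
After a similarity of the target, $|f|>1$. Then $w=\log|f|$ is positive and $\A$-harmonic. At each point of ascent of $-\log w$, Lemma~\ref{integrable} shows that $w$ is bounded in every cone and has finite variation. By \eqref{distortion}, $f$ has finite variation there. Theorem~\ref{main}(ii) gives the dimension bound.
\end{proof}

\begin{proof}[\textbf{Proof of Corollary~\ref{anderson}}]
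The function $v=-\log|F'|$ is harmonic, and it is Bloch by Koebe's distortion theorem. Also $|F''|=e^{-v}|\nabla v|$. By Lemma~\ref{integrable} and \eqref{conetoradius}, applied to $\operatorname{Re}F'$, the integral $\int_0^1|F''(r\zeta)|\,dr$ is finite at each point of ascent of $v$. Theorem~\ref{main}(iii) completes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AG} T. Adamowicz and M. J. Gonz\'alez, \emph{Hardy spaces and quasiregular mappings}, arXiv:2309.12947.

\bibitem{AKM} A. Agarwal, P. Koskela and K. Mohanta, \emph{Limits at infinity for functions in fractional Sobolev spaces}, arXiv preprint, 2025.

\bibitem{An} A. Ancona, \emph{Positive harmonic functions and hyperbolicity}, Lecture Notes in Math. 1344, Springer, 1988, 1--23.

\bibitem{BM} A. F. Beardon and B. Maskit, \emph{Limit points of Kleinian groups and finite sided fundamental polyhedra}, Acta Math. 132 (1974).

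\bibitem{BHK} M. Bonk, J. Heinonen and P. Koskela, \emph{Uniformizing Gromov hyperbolic spaces}, Ast\'erisque 270 (2001).

\bibitem{B1} J. Bourgain, \emph{On the radial variation of bounded analytic functions on the disc}, Duke Math. J. 69 (1993).

\bibitem{B2} J. Bourgain, \emph{Boundedness of variation of convolution of measures}, Mat. Zametki 54 (1993).

\bibitem{BH} M. R. Bridson and A. Haefliger, \emph{Metric spaces of non-positive curvature}, Springer, 1999.

\bibitem{Da} B. E. J. Dahlberg, \emph{Estimates of harmonic measure}, Arch. Rational Mech. Anal. 65 (1977).

\bibitem{FGMS} E. Fabes, N. Garofalo, S. Mar\'in-Malave and S. Salsa, \emph{Fatou theorems for some nonlinear elliptic equations}, Rev. Mat. Iberoamericana 4 (1988).

\bibitem{FMR} J. Fromherz, P. F. X. M\"uller and K. Riegler, \emph{Radial variation of positive harmonic functions on Lipschitz domains}, preprint.

\bibitem{GO} F. W. Gehring and B. G. Osgood, \emph{Uniform domains and the quasi-hyperbolic metric}, J. Analyse Math. 36 (1979).

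\bibitem{GL} S. Gou\"ezel and S. P. Lalley, \emph{Random walks on co-compact Fuchsian groups}, Ann. Sci. \'Ec. Norm. Sup\'er. 46 (2013).

\bibitem{HM} V. P. Havin and P. A. Mozolyako, \emph{Boundedness of variation of a positive harmonic function along the normals to the boundary}, St. Petersburg Math. J. 28 (2017).

\bibitem{HKM} J. Heinonen, T. Kilpel\"ainen and O. Martio, \emph{Nonlinear potential theory of degenerate elliptic equations}, Oxford University Press, 1993.

\bibitem{JM1} P. W. Jones and P. F. X. M\"uller, \emph{Radial variation of Bloch functions}, Math. Res. Lett. 4 (1997).

\bibitem{JM2} P. W. Jones and P. F. X. M\"uller, \emph{Universal covering maps and radial variations}, Geom. Funct. Anal. 9 (1999).

\bibitem{KMV} P. Koskela, J. J. Manfredi and E. Villamor, \emph{Regularity theory and traces of $\A$-harmonic functions}, Trans. Amer. Math. Soc. 348 (1996).

\bibitem{Le} J. L. Lewis, \emph{Regularity of the derivatives of solutions to certain degenerate elliptic equations}, Indiana Univ. Math. J. 32 (1983).

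\bibitem{MW} J. J. Manfredi and A. Weitsman, \emph{On the Fatou theorem for $p$-harmonic functions}, Comm. Partial Differential Equations 13 (1988).

\bibitem{Mi} R. Miniowitz, \emph{Normal families of quasimeromorphic mappings}, Proc. Amer. Math. Soc. 84 (1982).

\bibitem{MR} P. F. X. M\"uller and K. Riegler, \emph{Radial variation of Bloch functions on the unit ball of $\R^d$}, Ark. Mat. 58 (2020).

\bibitem{O1} M. D. O'Neill, \emph{Anderson's conjecture for domains with fractal boundary}, Rocky Mountain J. Math. 30 (2000).

\bibitem{O2} M. D. O'Neill, \emph{Vertical variation of harmonic functions in upper half spaces}, Colloq. Math. 87 (2001).

\bibitem{PW} P. Pankka and J.-M. Wu, \emph{Quasiregular cobordism theorem}, arXiv:1904.09095.

\bibitem{Ra} K. Rajala, \emph{Radial limits of quasiregular local homeomorphisms}, Amer. J. Math. 130 (2008).

\bibitem{Ri} S. Rickman, \emph{Quasiregular mappings}, Springer, 1993.

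\bibitem{Ru} W. Rudin, \emph{The radial variation of analytic functions}, Duke Math. J. 22 (1955).

\end{thebibliography}

\end{document}
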